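\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage,enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[subsection]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{introtheorem}{Theorem}
\newtheorem{introcorollary}[introtheorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\kk}{\Bbbk}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\cP}{\mathcal{P}^G_\mu}
\newcommand{\Down}{\mathcal{D}^{\downarrow}}
\newcommand{\TID}{\mathcal{TID}}
\newcommand{\ID}{\mathcal{ID}}
\newcommand{\Perm}{\underline{\mathrm{Perm}}}
\newcommand{\uRep}{\underline{\mathrm{Rep}}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\id}{\operatorname{id}}
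\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Ob}{\operatorname{Ob}}

\begin{document}

\title{Tensor ideals of oligomorphic permutation categories via supports}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Entova-Aizenbud and Heidersdorf which matches the tensor ideals of $\Perm(G,\mu)$ with the downward-closed subsets of a poset built from the transitive $G$-sets. It rests on one observation: a morphism, viewed as a matrix, generates the same tensor ideal as the identity matrix on its support. The proof covers every pro-oligomorphic group, every measure and every field. It uses neither duals nor Coulembier's description of tensor ideals by subfunctors.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Tensor ideals}
Fix a field $\kk$. A $\kk$-linear additive symmetric monoidal category $\T$ has two kinds of ideals. Its tensor ideals consist of morphisms and form a poset $\TID(\T)$, while its thick tensor ideals consist of objects and form a poset $\ID(\T)$. Recording which identity morphisms belong to a tensor ideal gives the decategorification map
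\[
 \Ob:\TID(\T)\to\ID(\T),\qquad \I\mapsto\{A\in\T : \id_A\in\I\}.
\]
In general this map loses information \cite{Co}.

\subsection{Oligomorphic permutation categories}
Harman and Snowden \cite{HS} attached such a category $\Perm(G,\mu)$ to a pro-oligomorphic group $G$ with a $\kk$-valued measure $\mu$. It has an object $\cC(X)$ for each smooth finitary $G$-set $X$. Its morphisms are $G$-invariant matrices, which are multiplied by integrating against $\mu$.

The tensor ideals were first determined in particular cases. Comes and Ostrik \cite{CO} treated Deligne's category $\uRep(S_t)$ in characteristic $0$, which arises from the infinite symmetric group, and Coulembier and Snowden \cite{CS} treated the second Delannoy category.

\subsection{Classification of tensor ideals}
The general case is due to Entova-Aizenbud and Heidersdorf \cite[Theorem~1, Corollary~2 and \S7]{EH}. They introduced a preorder $\preceq_\mu$ on transitive $G$-sets, with associated poset $\cP$, and obtained the following two results.

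\begin{introtheorem}[Theorem~\ref{thm:main}]\label{intro:main}
The poset $\TID(\Perm(G,\mu))$ is isomorphic to the poset of downward-closed subsets $D\subseteq\cP$. The ideal attached to $D$ is spanned by the indicator matrices of the orbits whose class lies in $D$, and it is generated by the morphisms $\id_{\cC(X)}$ with $[X]\in D$.
\end{introtheorem}

\begin{introcorollary}[Corollary~\ref{cor:thick}]
For $\T=\Perm(G,\mu)$, the map $\Ob$ is bijective.
\end{introcorollary}

The only earlier proof we know is the one in \cite{EH}. It starts from Coulembier's theorem \cite[Theorem~3.1.1]{Co} that tensor ideals in a rigid braided category correspond to subfunctors of $\Hom(\one,-)$. It classifies these subfunctors and transports the answer to the other $\Hom$-spaces by duality. A further argument with coevaluation maps then replaces the resulting generators $\one\to\cC(X)$ by identity morphisms.

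We avoid this passage to subfunctors and back. Let $f$ be a morphism, let $S$ be the set of positions of its non-zero entries, and let $d$ be the diagonal $S\times S$ matrix which lists these entries. Then
\begin{center}
\emph{$f$ factors through $d$, and $d$ is a submatrix of $f\otimes\id_{\cC(S)}$.}
\end{center}
Since $d$ is invertible, $f$ and $\id_{\cC(S)}$ lie in the same tensor ideals (Lemma~\ref{lem:support}). This one fact yields the basis of a tensor ideal, its generators, and the injectivity of $\Ob$. The preorder $\preceq_\mu$ is then read off from the formula for a matrix product. No duals, braidings or functor categories appear, and from the literature we need only the definitions of measures and of $\Perm(G,\mu)$.

\subsection{Sources of the ideas}
The statements, the preorder and the proof of its transitivity are from \cite{EH}. The orbit expansion in Lemma~\ref{lem:products} extends a computation made there for morphisms out of $\one$. The factorization of an indicator matrix through its orbit, and the identity \eqref{eq:fibre}, are in \cite[Propositions~7.21 and~7.22]{HS}; we verify what we use. The step which replaces Coulembier's theorem is the extraction of $d$ from $f\otimes\id$. It is modelled on the classical fact that the entrywise product of two matrices is a submatrix of their Kronecker product \cite[\S5.1]{HJ}. For finite groups, tensor ideals attached to families of subgroups appear in \cite[\S4]{BG}.

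\section{Preliminaries}

\subsection{Tensor ideals}\label{ssec:ideals}
A \emph{tensor ideal} $\I$ of $\T$ is a family of subspaces $\I(A,B)\subseteq\Hom(A,B)$ which is stable, on both sides, under composing with arbitrary morphisms and under tensoring with identity morphisms. A \emph{thick tensor ideal} is a full subcategory closed under finite direct sums, retracts, and tensoring with arbitrary objects. The condition $\id_A\in\I$ depends only on the isomorphism class of $A$, and it holds for a finite direct sum exactly when it holds for each summand.

\subsection{Oligomorphic groups and measures}
Let $G$ be \emph{pro-oligomorphic}: a Hausdorff topological group whose open subgroups form a neighborhood base of $1$, with $U\backslash G/V$ finite for all open subgroups $U,V$. By a \emph{$G$-set} we always mean a smooth finitary one, that is, one with open stabilizers and finitely many orbits. Finite products of $G$-sets are again $G$-sets.

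A \emph{measure} \cite[Definition~3.1]{HS} gives a scalar $\mu(X)\in\kk$ for each open subgroup $U$ and each $U$-set $X$. This scalar is unchanged by isomorphism, conjugation and shrinking $U$. It is additive in disjoint unions and equals $1$ on a point. Finally, $\mu(X)=\mu(F)\mu(Y)$ for a map $X\to Y$ of transitive $U$-sets with fibre $F$.

For a $G$-map $q:Z\to Y$ with $Y$ transitive, $\mu(q)$ denotes the common measure of the fibres of $q$. In these terms the axioms say that $\mu(q)$ equals $1$ for isomorphisms, is additive over the orbits of $Z$, is multiplicative under composition, and is invariant under base change along maps of transitive $G$-sets; see \cite[\S2.2]{CHS}.

Suppose a $G$-set $Y$ is partitioned into subsets $Y_1,\dots,Y_n$ stable under an open subgroup. If $\varphi:Y\to\kk$ has the constant value $c_i$ on $Y_i$, then its \emph{integral} is $\int_Y\varphi(y)\,dy=\sum_i c_i\,\mu(Y_i)$.

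\subsection{Permutation categories}
In $\Perm(G,\mu)$ \cite[\S8]{HS}, a morphism $f:\cC(X)\to\cC(Y)$ is a $G$-invariant function $f:Y\times X\to\kk$. Direct sums and tensor products of objects come from disjoint unions and products of $G$-sets, and the unit $\one$ comes from the one-point set. On morphisms,
\[
 (g\circ f)(z,x)=\int_Y g(z,y)f(y,x)\,dy,\qquad
 (f\otimes f')\bigl((y,y'),(x,x')\bigr)=f(y,x)f'(y',x').
\]
The identity matrix has entries $\delta_{x',x}$. The indicator functions $\one_O$ of the orbits $O\subseteq Y\times X$ form a basis of $\Hom(\cC(X),\cC(Y))$. We write $\eta_X:\one\to\cC(X)$ for the column with all entries equal to $1$.

A $G$-map $p:Z\to X$ gives morphisms $p_*:\cC(Z)\to\cC(X)$ and $p^*:\cC(X)\to\cC(Z)$ with entries $p_*(x,z)=p^*(z,x)=\delta_{x,p(z)}$. Let $q:Z\to Y$ be a second $G$-map and let $f:\cC(X)\to\cC(Y)$. Since points have measure $1$,
\begin{equation}\label{eq:submatrix}
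 (q^*\circ f\circ p_*)(z',z)=f\bigl(q(z'),p(z)\bigr).
\end{equation}
Moreover $(q_*\circ q^*)(y',y)=\int_Z\delta_{y',q(z)}\,\delta_{y,q(z)}\,dz$, so for transitive $Y$ we have
\begin{equation}\label{eq:fibre}
 q_*\circ q^*=\mu(q)\id_{\cC(Y)}.
\end{equation}

\section{Classification of tensor ideals}

\subsection{The poset}
\begin{definition}[\cite{EH}]
For transitive $G$-sets $X$ and $Y$, put $Y\preceq_\mu X$ if there are a $G$-set $Z$ and $G$-maps $X\xleftarrow{\,p\,}Z\xrightarrow{\,q\,}Y$ with $\mu(q)\neq0$.
\end{definition}

Taking $q=\id$ shows that $Y\preceq_\mu X$ whenever $Y$ maps to $X$; in particular the relation is reflexive. It is also transitive. Indeed, let $X\leftarrow Z\xrightarrow{q}Y$ and $Y\leftarrow Z'\xrightarrow{q'}Y'$ witness $Y'\preceq_\mu Y\preceq_\mu X$. By additivity we may replace $Z'$ by a suitable orbit. Then $Z\times_YZ'$ maps to $X$, and its map to $Y'$ has measure $\mu(q)\mu(q')\neq0$.

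Let $\cP$ be the poset associated with this preorder, and write $[X]$ for the class of $X$. The downward-closed subsets of $\cP$, ordered by inclusion, form a poset $\Down(\cP)$.

\subsection{The main theorem}
\begin{definition}
The \emph{support} of $f:\cC(X)\to\cC(Y)$ is the $G$-set
\[
 \supp(f)=\{(y,x)\in Y\times X : f(y,x)\neq0\}.
\]
For $D\in\Down(\cP)$, let $\I_D$ consist of the morphisms $f$ such that $[O]\in D$ for every orbit $O\subseteq\supp(f)$. In other words,
\[
 \I_D(\cC(X),\cC(Y))=\operatorname{span}\{\one_O : O\subseteq Y\times X\text{ an orbit with }[O]\in D\}.
\]
\end{definition}

Note that the supports of $\id_{\cC(Z)}$, of $\eta_Z$, and of $p_*$ for any $p:Z\to X$ are all isomorphic to $Z$.

\begin{theorem}\label{thm:main}
Let $G$ be a pro-oligomorphic group and $\mu$ a measure on $G$ with values in a field $\kk$. Then $D\mapsto\I_D$ is an isomorphism of posets
\[
 \Down(\cP)\xrightarrow{\ \sim\ }\TID(\Perm(G,\mu)).
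\]
Each of the families $\{\id_{\cC(X)} : [X]\in D\}$ and $\{\eta_X : [X]\in D\}$ generates $\I_D$ as a tensor ideal.
\end{theorem}

\begin{proof}
We use Lemmas~\ref{lem:support} and~\ref{lem:products} below, both of which are direct matrix computations.
\begin{enumerate}[leftmargin=*,itemsep=3pt]
\item \emph{A tensor ideal $\I$ gives a downward-closed set.}
Suppose that $\id_{\cC(X)}\in\I$ and that $X\xleftarrow{p}Z\xrightarrow{q}Y$ witnesses $Y\preceq_\mu X$. Then $p_*=\id_{\cC(X)}\circ\,p_*$ lies in $\I$, so $\id_{\cC(Z)}\in\I$ by Lemma~\ref{lem:support}. As $\mu(q)\neq0$, equation \eqref{eq:fibre} gives $\id_{\cC(Y)}\in\I$. Hence
\[
 D(\I)=\{[X]\in\cP : \id_{\cC(X)}\in\I\}
\]
is well defined and downward-closed.

\item \emph{This set determines $\I$.}
By Lemma~\ref{lem:support}, a morphism $f$ lies in $\I$ if and only if $\id_{\cC(O)}\in\I$ for every orbit $O\subseteq\supp(f)$. This says that $\I=\I_{D(\I)}$.

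\item \emph{Every downward-closed set $D$ occurs.}
By Lemma~\ref{lem:products}, $\I_D$ is a tensor ideal. We have $D(\I_D)=D$ because $\supp(\id_{\cC(X)})\cong X$.
\end{enumerate}
So $D\mapsto\I_D$ and $\I\mapsto D(\I)$ are mutually inverse, and both preserve inclusions. Finally, $\id_{\cC(X)}$ and $\eta_X$ have support isomorphic to $X$. By (2), a tensor ideal $\I$ therefore contains either one of the two families exactly when $D\subseteq D(\I)$, that is, when $\I_D\subseteq\I$.
\end{proof}

\begin{lemma}\label{lem:support}
Let $\I$ be a tensor ideal and let $f:\cC(X)\to\cC(Y)$ have support $S$. Then $f\in\I$ if and only if $\id_{\cC(S)}\in\I$.
\end{lemma}

\begin{proof}
Define an endomorphism $d$ of $\cC(S)$ by $d(s',s)=f(s)\,\delta_{s',s}$. It has the inverse $f(s)^{-1}\delta_{s',s}$, so $d\in\I$ if and only if $\id_{\cC(S)}\in\I$. Let $p:S\to X$ and $q:S\to Y$ be the projections. It suffices to check that
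\[
 f=q_*\circ d\circ p^*
 \qquad\text{and}\qquad
 d=(q,\id_S)^*\circ\bigl(f\otimes\id_{\cC(S)}\bigr)\circ(p,\id_S)_*,
\]
where $(p,\id_S):S\to X\times S$ and $(q,\id_S):S\to Y\times S$.

In the first identity, the $(y,x)$ entry on the right is $\int_S\delta_{y,q(s)}\,f(s)\,\delta_{x,p(s)}\,ds$. The integrand vanishes unless $s=(y,x)$. So the integral is $f(y,x)$ if $(y,x)\in S$, and it is $0=f(y,x)$ otherwise. In the second identity, \eqref{eq:submatrix} shows that the $(s',s)$ entry on the right is $f(q(s'),p(s))\,\delta_{s',s}=f(s)\,\delta_{s',s}$.
\end{proof}

\begin{lemma}\label{lem:products}
Let $O$ be an orbit in the support of $g\otimes f$ or of $g\circ f$. Then there are orbits $O_f\subseteq\supp(f)$ and $O_g\subseteq\supp(g)$ with $O\preceq_\mu O_f$ and $O\preceq_\mu O_g$.
\end{lemma}

\begin{proof}
We have $\supp(g\otimes f)\cong\supp(g)\times\supp(f)$, so in the first case $O$ maps to an orbit in each factor.

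In the second case, write $f:\cC(X)\to\cC(Y)$ and $g:\cC(Y)\to\cC(Z)$. Let $W_1,\dots,W_n$ be the orbits of $O\times Y$, with projections $q_i:W_i\to O$. The function $((z,x),y)\mapsto g(z,y)f(y,x)$ has a constant value $c_i$ on $W_i$. The fibres of the $q_i$ over a point of $O$ partition $Y$, so the value of $g\circ f$ on $O$ is $\sum_ic_i\,\mu(q_i)$. Choose $i$ with $c_i\,\mu(q_i)\neq0$. Since $c_i\neq0$, the coordinates $(y,x)$ and $(z,y)$ map $W_i$ onto orbits $O_f\subseteq\supp(f)$ and $O_g\subseteq\supp(g)$. Since $\mu(q_i)\neq0$, the set $W_i$ witnesses both inequalities.
\end{proof}

\subsection{Consequences}
\begin{corollary}\label{cor:thick}
The map $\Ob:\TID(\Perm(G,\mu))\to\ID(\Perm(G,\mu))$ is bijective.
\end{corollary}

\begin{proof}
Lemma~\ref{lem:support} recovers $\I$ from $\Ob(\I)$ as $\{f : \cC(\supp(f))\in\Ob(\I)\}$, so $\Ob$ is injective. Surjectivity is formal. Given a thick tensor ideal $J$, the morphisms which factor through an object of $J$ form a tensor ideal. It contains $\id_A$ exactly when $A$ is a retract of an object of $J$, that is, when $A\in J$.
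\end{proof}

\begin{remark}
Every $G$-set constructed above is a $G$-stable subset of a finite product of given ones. The proofs therefore apply without change to the relative categories $\Perm(G,\mathcal E,\mu)$ considered in \cite{EH}, where all stabilizers are required to lie in a stabilizer class $\mathcal E$.
\end{remark}

\begin{thebibliography}{CHS}

\bibitem[BG]{BG} P.~Balmer and M.~Gallauer, \emph{The tt-geometry of permutation modules. Part I: Stratification}, arXiv:2210.08311.

\bibitem[CO]{CO} J.~Comes and V.~Ostrik, \emph{On Deligne's category $\uRep^{ab}(S_d)$}, Algebra Number Theory \textbf{8} (2014), 473--496.

\bibitem[Co]{Co} K.~Coulembier, \emph{Tensor ideals, Deligne categories and invariant theory}, Selecta Math. (N.S.) \textbf{24} (2018), 4659--4710; arXiv:1712.06248.

\bibitem[CHS]{CHS} K.~Coulembier, N.~Harman and A.~Snowden, \emph{Universal properties of Delannoy categories}, arXiv:2510.10317.

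\bibitem[CS]{CS} K.~Coulembier and A.~Snowden, \emph{The second Delannoy category}, arXiv:2601.15574.

\bibitem[EH]{EH} I.~Entova-Aizenbud and T.~Heidersdorf, \emph{Tensor ideals of oligomorphic permutation categories}, arXiv:2611.34187.

\bibitem[HS]{HS} N.~Harman and A.~Snowden, \emph{Oligomorphic groups and tensor categories}, arXiv:2204.04526.

\bibitem[HJ]{HJ} R.~A.~Horn and C.~R.~Johnson, \emph{Topics in Matrix Analysis}, Cambridge University Press, 1991.

\end{thebibliography}

\end{document}
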